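\documentclass{article}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{thm-restate}

\newcommand{\ep}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{An Efficient PTAS for Asymmetric Vehicle Routing with Bounded Capacity in Minor-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\sc Asymmetric Vehicle Routing}, vehicles of capacity $Q$ based at a depot must serve the clients of a directed graph by tours of minimum total length. For every fixed $Q$, we give a deterministic efficient polynomial-time approximation scheme in planar digraphs and, more generally, in digraphs that exclude a fixed minor. Such schemes were known for undirected graphs. They rest on embeddings into graphs of small treewidth, and we show that planar digraphs have no such embeddings. We decompose fractional solutions instead: at a small loss, every trip between consecutive clients either joins two clients of one group of constant size, or is rerouted through a hub that carries far more traffic than one group can supply. The scheme also applies to directed arc routing and to mutual exclusion scheduling in permutation graphs.
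\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of {\sc Asymmetric Vehicle Routing} with capacity $Q$ consists of a directed graph with nonnegative arc-lengths, a \emph{depot} $r$, and a set $S$ of \emph{clients}, each with a demand in $\{1,\dots,Q\}$. A \emph{tour} is a closed directed walk through $r$. A solution is a collection of tours in which every client is assigned to one tour passing through it, and no tour is assigned more than $Q$ units of demand. Its \emph{cost}, to be minimized, is the total length of the tours.

Road networks are nearly planar, but they are not symmetric: they have one-way streets, and travel times depend on direction. The problem is APX-hard for fixed $Q\geq 3$ even in general undirected graphs~\cite{AKTT97}, so an approximation scheme must exploit the structure of the network. The known schemes for planar graphs also exploit symmetry. They replace the input by a graph of small treewidth with nearly the same distances, and then run a dynamic program.

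In this paper we remove the assumption of symmetry. A directed planar graph cannot be simplified in advance in this way, so our algorithm simplifies it relative to a given fractional solution. It then either rounds that solution or finds a valid inequality that the solution violates. Combined with the ellipsoid method, this yields an efficient polynomial-time approximation scheme (EPTAS).

\subsection{Related Work}\label{sec:related}

\subsubsection*{Undirected vehicle routing}
Haimovich and Rinnoy Kan~\cite{HR85} gave a polynomial-time approximation scheme (PTAS) for fixed $Q$ in the Euclidean plane. For fixed $Q$ in planar graphs, Becker, Klein, and Saulpic~\cite{BKS17} gave a quasi-polynomial scheme, Becker, Klein, and Schild~\cite{BKS19} gave a PTAS, and Cohen-Addad, Filtser, Klein, and Le~\cite{CFKL20} gave an EPTAS. Filtser and Le~\cite{FL22} obtained a randomized EPTAS for minor-free graphs, which is the result closest to ours. When $Q$ is part of the input and demands are unit, there is a PTAS for trees~\cite{MZ22}, a quasi-polynomial scheme for minor-free graphs~\cite{CLPP23}, and a recent PTAS for the Euclidean plane~\cite{FGMRS26}.

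\subsubsection*{Directed routing}
In a general digraph with fixed $Q$, greedy set cover~\cite{Chvatal79} achieves the ratio $1+\frac12+\dots+\frac1Q$. For unit demands, tour partitioning~\cite{HR85} achieves $\alpha+1$, where $\alpha$ is the ratio for asymmetric TSP. Svensson, Tarnawski, and V\'egh~\cite{STV20} showed that $\alpha$ is a constant, and Hajiaghayi and Yun~\cite{HY26} recently reached $\alpha<12.27$. We are not aware of an earlier PTAS for planar digraphs for any fixed $Q\geq 3$.

\subsubsection*{Embeddings}
Fox-Epstein, Klein, and Schild~\cite{FKS19} embedded undirected planar graphs of diameter $D$ into graphs of bounded treewidth with additive error $\ep D$. The polynomial-time schemes of~\cite{BKS19,CFKL20,FL22} are built on this embedding and its relatives. Le~\cite{Le26} recently showed that undirected minor-free graphs embed into treewidth $O(\ep^{-1}\log n)$ with expected distortion $1+\ep$. For digraphs, M\'emoli, Sidiropoulos, and Sridhar~\cite{MSS18} proved lower bounds on the multiplicative distortion of several kinds of embeddings.

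\subsection{Main Contributions}\label{sec:contributions}

We call a digraph \emph{$K_h$-minor-free} if its underlying undirected graph is. Planar digraphs are $K_5$-minor-free. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\ep>0$ and an instance $I$ of {\sc Asymmetric Vehicle Routing} with capacity $Q$ in a $K_h$-minor-free digraph, finds a solution of cost at most $(1+\ep)\OPT$ in time $f(\ep,Q,h)\cdot|I|^{O(1)}$. Here $f$ is computable and the exponent is an absolute constant.
\end{theorem}

The capacity is respected exactly, and nothing is assumed about how the distance from $u$ to $v$ compares with the distance from $v$ to $u$.

The proof rests on a decomposition theorem. A \emph{leg} is a trip from one client to the next, labelled with the demand served so far. Its \emph{saving} is the length gained by not returning to the depot in between. A fractional solution $x$ puts weights on legs and has total saving $\Delta(x)$. An \emph{$(s,w)$-decomposition} partitions the clients into groups of size at most $s$. It keeps some legs whose ends lie in one group, and reroutes others through \emph{hubs} that each carry weight about $w$. Its \emph{value} is the saving that remains. The precise definitions are in Sections~\ref{sec:prelims} and~\ref{sec:decomp}.

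\begin{restatable}{theorem}{decompthm}\label{thm:decomp}
Let $1/\delta$ be a positive integer. There is a number $s^*=s^*(\delta,Q,h)$ and an efficient algorithm that, given a normalized $K_h$-minor-free instance with $n$ clients and an admissible vector $x$, computes an $(s,w)$-decomposition with
\[
1\leq s\leq s^*,\qquad w\geq 5s/\delta^2,\qquad \val\geq\Delta(x)-3\delta n .
\]
\end{restatable}

Why is an additive loss acceptable? Here we use the randomly shifted distance bands of Becker, Klein, and Schild~\cite{BKS19}, with round-trip distance to the depot in place of distance. The bands can be solved separately, and within a band every client can pay for a small fraction of the band's radius.

Where do hubs come from? In an undirected graph a vehicle can make a short detour to a nearby portal and come back. In a digraph it may be unable to come back. However, if many legs touch one directed path, each vehicle can ride a short way \emph{forward} along that path and then complete the leg of another vehicle. Only the legs at the two extremes are lost. This shift is an analogue of linear grouping in bin packing~\cite{FVL81}. Once no such path remains, the legs cross so little that the excluded minor forces sparse cuts between the clients. That step adapts the flow argument of Biswal, Lee, and Rao~\cite{BLR10}, versions of which give separators for string graphs and their generalizations~\cite{Matousek14,Lee17,KL24}.

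How is the decomposition used? We round each group independently. Since a hub carries much more weight than any one group contributes, its arrivals and departures nearly balance. This requires $x$ to be a mixture of integral solutions on each group, and the groups depend on $x$. We resolve the circularity with the round-or-cut method of Carr, Fleischer, Leung, and Phillips~\cite{CFLP00}; see~\cite{BRU17,BC26} for other combinations of that method with separators.

Finally, we show that the embedding approach has no directed counterpart, even with randomization and constant additive error.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
For every $N\geq2$ there is a planar digraph $G$ with $N^2$ vertices and diameter $1$ that has the following property. Let $G'$ be a random digraph with nonnegative arc-lengths and let $\phi:V(G)\to V(G')$ be a random map. Suppose that, for all $u$ and $v$, $d_{G'}(\phi(u),\phi(v))$ is always at least $d_G(u,v)$ and has expectation at most $d_G(u,v)+\frac1{16}$. Then with positive probability the underlying graph of $G'$ has treewidth at least $N/8-1$.
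\end{restatable}

\subsection{Outline}\label{sec:outline}
Section~\ref{sec:prelims} fixes notation and restates the problem in terms of legs. Section~\ref{sec:decomp} proves Theorem~\ref{thm:decomp}. Section~\ref{sec:eptas} proves Theorem~\ref{thm:main} and applies it to related problems. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basics}

Arc-lengths are rational, and $d(u,v)$ is the length of a shortest directed $u$-to-$v$ path in the input digraph $G$. An undirected graph has a \emph{$K_h$ minor} if it has $h$ disjoint connected vertex sets that are pairwise joined by edges. We may assume $h\geq4$ and $\ep<1$. An algorithm is \emph{efficient} if it is deterministic and its running time is a computable function of $\delta$, $Q$, and $h$ times a fixed polynomial in the length of its input. For a vector $x$ and a set $M$ of coordinates, $x(M)=\sum_{e\in M}x_e$.

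We use the ellipsoid method in the following form.

\begin{lemma}[Theorems 6.4.1, 6.4.9, and 6.5.11 in~\cite{GLS88}]\label{lem:gls}
Let $\mathcal P\subseteq\mathbb R^p$ be a polytope that can be described by inequalities of encoding length at most $\nu$, where $p$ and $\nu$ are given. Each of the following can be done in deterministic oracle-polynomial time.
\begin{enumerate}[label=(\alph*),nosep]
\item Given a separation oracle for $\mathcal P$, decide whether $\mathcal P$ is empty.
\item Given a linear optimization oracle for $\mathcal P$ and a rational point $x$, either find an inequality that is valid for $\mathcal P$ and violated by $x$, or write $x$ as a convex combination of at most $p+1$ vertices of $\mathcal P$.
\end{enumerate}
\end{lemma}

For a polytope with $0/1$ vertices, $\nu$ can be taken polynomial in $p$.

\subsection{Problem Statement}

Let $S\subseteq V(G)\setminus\{r\}$ be the set of clients, let $n=|S|$, and let $q(v)$ be the demand of $v$. The \emph{round-trip distance} of a client $v$ is $\rho(v)=d(r,v)+d(v,r)$. It is finite for every client, or else there is no solution. A tour serves at most $Q$ clients and has length at least $\rho(v)$ for each of them. This gives the radial bound of~\cite{HR85}:
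\begin{equation}\label{eq:radial}
\rho(S)=\sum_{v\in S}\rho(v)\leq Q\cdot\OPT .
\end{equation}

A \emph{leg} is a triple $e=(u,v,\ell)$, where $u$ and $v$ are distinct clients and $\ell$ is an integer with $q(u)\leq\ell\leq Q-q(v)$. Its \emph{tail} is $u_e=u$, its \emph{head} is $v_e=v$, and its \emph{load} is $\ell$. Let $L$ be the set of legs. As in Clarke and Wright~\cite{CW64}, the \emph{saving} of $e$ is
\[
\Delta_e=d(u,r)+d(r,v)-d(u,v).
\]
The triangle inequality gives $d(u,v)\leq d(u,r)+d(r,v)$, $d(r,v)\leq d(r,u)+d(u,v)$, and $d(u,r)\leq d(u,v)+d(v,r)$. Hence
\begin{equation}\label{eq:saving}
0\leq\Delta_e\leq\min\{\rho(u_e),\rho(v_e)\}.
\end{equation}

A set $F$ of legs is \emph{consistent at} a client $v$ if it has at most one leg with head $v$, it has at most one leg with tail $v$, and, when it has both, the load of the second exceeds the load of the first by exactly $q(v)$. It is \emph{consistent} if it is consistent at every client. Subsets of consistent sets are consistent. We write $\Delta(F)=\sum_{e\in F}\Delta_e$.

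\begin{lemma}\label{lem:legs}
A consistent set $F$ can be turned in polynomial time into a solution of cost $\rho(S)-\Delta(F)$. Moreover, $\OPT=\rho(S)-\Delta(F^*)$ for some consistent set $F^*$.
\end{lemma}
\begin{proof}
Loads strictly increase along consecutive legs of $F$, so $F$ has no cycle. It therefore partitions $S$ into directed paths, some of which may be single clients. On a path $v_1,\dots,v_p$ with $p\geq2$, the load of the last leg is at least $q(v_1)+\dots+q(v_{p-1})$ and at most $Q-q(v_p)$. So each path has total demand at most $Q$. The tour $r,v_1,\dots,v_p,r$ along shortest paths has length $\sum_i\rho(v_i)$ minus the savings of the legs on the path.

Conversely, list the clients assigned to each tour of an optimal solution in order of first visit. Join consecutive clients by legs whose loads are the prefix sums of the demands. The resulting set is consistent, and the solution built from it costs no more than $\OPT$.
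\end{proof}

A vector $x\in\mathbb Q_{\geq0}^L$ is \emph{admissible} if, for every client $v$, the legs with tail $v$ have total weight at most $1$, and so do the legs with head $v$. Then $x_e\leq1$ for all $e$, and $x(L)\leq n$. We write $\Delta(x)=\sum_e x_e\Delta_e$.

An instance is \emph{normalized} if $\rho(v)\leq1$ for every client. In a normalized instance, $\Delta_e\leq1$ and $d(u_e,v_e)\leq2$ for every leg $e$.

\section{Decomposition}\label{sec:decomp}

Throughout this section the instance is normalized and $x$ is admissible.

A \emph{hub} $H$ consists of a vertex $z_H$ of $G$ and two sets of legs, $A_H$ and $B_H$, all of the same load $\ell_H$. Vehicles will arrive at $z_H$ from the tails of legs in $A_H$ and depart to the heads of legs in $B_H$. Define
\[
a_H(e)=d(u_e,r)-d(u_e,z_H)\quad(e\in A_H),\qquad
b_H(e)=d(r,v_e)-d(z_H,v_e)\quad(e\in B_H).
\]
We require these numbers to be finite. Each is at most $1$.

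An \emph{$(s,w)$-decomposition} consists of a partition of $S$ into \emph{groups} of at most $s$ clients, a set $L_0$ of \emph{local} legs, each with both ends in one group, and a set $\mathcal H$ of hubs, such that:
\begin{enumerate}[label=(D\arabic*)]
\item $L_0$ and the sets $A_H$ are pairwise disjoint, and $L_0$ and the sets $B_H$ are pairwise disjoint;
\item for every hub $H$, both $x(A_H)$ and $x(B_H)$ lie in $[w,w+1)$.
\end{enumerate}
A leg may belong to $A_H$ for one hub and to $B_{H'}$ for another. The \emph{value} of the decomposition is
\[
\val=\sum_{e\in L_0}x_e\Delta_e+\sum_{H\in\mathcal H}\val(H),
\quad\text{where}\quad
\val(H)=\sum_{e\in A_H}x_e\,a_H(e)+\sum_{e\in B_H}x_e\,b_H(e).
\]
Our goal is the theorem announced in the introduction.

\decompthm*

Besides the exclusion of a minor, the proof needs one outside result. For an undirected multigraph with edge capacities, the \emph{concurrent flow value} is the largest $\gamma$ such that $\gamma$ units of flow can be routed simultaneously between all unordered pairs of vertices.

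\begin{lemma}[Leighton and Rao~\cite{LR99}]\label{lem:lr}
There is a constant $c_0$ and a deterministic polynomial-time algorithm that, given a capacitated multigraph with $m\geq2$ vertices and concurrent flow value $\gamma$, finds a partition of the vertices into nonempty sets $X$ and $\bar X$ such that the edges between them have total capacity at most $c_0\gamma|X||\bar X|\log m$.
\end{lemma}

For each leg $e$, fix a shortest directed $u_e$-to-$v_e$ path $P_e$. Two legs \emph{meet} if their paths share a vertex; in particular, every leg meets itself. We treat legs that meet little weight and legs that meet much weight separately.

\subsection{Light legs}

For an integer $K\geq1$, a set $M$ of legs is \emph{$K$-light} if every leg of $M$ meets legs of $M$ of total weight at most $K$. For $C\subseteq S$, let $\Gamma[C]$ be the undirected multigraph on $C$ that has an edge of capacity $x_e$ for each leg $e\in M$ with both ends in $C$.

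\begin{lemma}\label{lem:flow}
If $M$ is $K$-light and $m=|C|\geq2h^2$, then the concurrent flow value $\gamma$ of $\Gamma[C]$ is at most $2h^2\sqrt K/m^{3/2}$.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ is larger. We construct a $K_h$ minor in $G$.

Decompose the flow between each pair of clients into simple paths. To \emph{sample a route} between two clients, pick one of their paths with probability proportional to its flow; if the two clients are equal, take the empty path. Let $R$ be a route sampled between two independent uniform clients of $C$. Then $\Pr[e\in R]\leq 2x_e/(\gamma m^2)$ for every edge $e$. The edges of $\Gamma[C]$ have total capacity at most $m$. So if $R'$ is an independent copy of $R$, the probability that a leg of $R$ meets a leg of $R'$ is at most
\begin{equation}\label{eq:collision}
\Bigl(\frac{2}{\gamma m^2}\Bigr)^2\sum_{e}x_e\sum_{e'\text{ meets }e}x_{e'}
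\leq\frac{4K}{\gamma^2m^3}<\frac1{h^4},
\end{equation}
where both sums range over edges of $\Gamma[C]$.

Choose independent uniform clients of $C$: a client $y_i$ for each $i\in\{1,\dots,h\}$, and a client $y_{ij}=y_{ji}$ for each pair $i\neq j$. For each ordered pair $(i,j)$, independently sample a route $R_{ij}$ from $y_i$ to $y_{ij}$. Call $(i,j)$ and $(k,l)$ \emph{unrelated} if $i\neq k$ and $\{i,j\}\neq\{k,l\}$. In that case $R_{ij}$ and $R_{kl}$ are independent copies of $R$.

The probability that some route is empty is at most $h^2/m\leq\frac12$. There are at most $h^4/2$ unrelated pairs, so by~\eqref{eq:collision} the probability that some two unrelated routes contain legs that meet is less than $\frac12$. Fix an outcome in which neither happens.

Replace each leg $e$ of $R_{ij}$ by $P_e$, ignoring directions. This gives a walk $W_{ij}$ from $y_i$ to $y_{ij}$ in the underlying graph of $G$, and unrelated walks are vertex-disjoint. Note that $y_i$ is not on $W_{ji}$. Indeed, for any $k\notin\{i,j\}$ it lies on $W_{ik}$, and $(i,k)$ and $(j,i)$ are unrelated.

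For each $i<j$, truncate $W_{ij}$ just before its first vertex on $W_{ji}$, and leave $W_{ji}$ unchanged. Such a vertex exists because both walks end at $y_{ij}$, and the truncated walk still contains $y_i$. Let $U_i$ be the set of vertices on the resulting walks $W_{ij}$, $j\neq i$. Each $U_i$ is connected, since all its walks start at $y_i$. The sets are disjoint, since two walks with different first indices are either unrelated or were separated by a truncation. For $i<j$, the edge at which $W_{ij}$ was truncated joins $U_i$ to $U_j$. So $G$ has a $K_h$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:light}
There is an integer constant $c\geq1$ and a polynomial-time algorithm that, given a $K$-light set $M$, partitions $S$ into groups of at most $s=(ch^2K/\delta)^3$ clients so that the legs of $M$ between different groups have total weight at most $\delta n$.
\end{lemma}
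\begin{proof}
Start with the single part $S$. While some part $C$ has $m>s$ clients, split it by applying Lemma~\ref{lem:lr} to $\Gamma[C]$. Let $X$ be the smaller side. Since $s\geq2h^2$, Lemma~\ref{lem:flow} shows that the weight cut is at most
\[
c_0\cdot\frac{2h^2\sqrt K}{m^{3/2}}\cdot|X|\,m\log m\leq c_1h^2K\,m^{-1/3}\,|X|
\]
for an absolute constant $c_1$. Charge $c_1h^2Km^{-1/3}$ to each client in $X$.

From one charge of a client to its next, the size $m$ of its part falls by a factor of at least two, and $m>s$ at every charge. So the client pays at most $c_1h^2Ks^{-1/3}/(1-2^{-1/3})\leq5c_1\delta/c$ in total. Take $c\geq5c_1$.
\end{proof}

\subsection{Legs that meet a common path}

\begin{lemma}\label{lem:bundle}
Let $P$ be a directed path of length at most $2$, and let $w\geq1$. Let $N$ be a set of legs of equal load such that $P_e$ shares a vertex with $P$ for every $e\in N$. In polynomial time one can form hubs from the legs of $N$ that satisfy (D1) and (D2) and have total value at least $\sum_{e\in N}x_e\Delta_e-14w$.
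\end{lemma}
\begin{proof}
For each $e\in N$, choose a vertex $p_e$ on both $P_e$ and $P$. Since $P_e$ is a shortest path, $\Delta_e=\alpha_e+\beta_e$, where
\[
\alpha_e=d(u_e,r)-d(u_e,p_e)\leq1,\qquad\beta_e=d(r,v_e)-d(p_e,v_e)\leq1 .
\]
Sort $N$ by the position of $p_e$ along $P$. Scan the sorted list, closing a block as soon as its weight reaches $w$. This gives blocks $N_1,\dots,N_m$, each of weight in $[w,w+1)$, and a remainder of weight less than $w$. If $m=0$, forming no hubs suffices, so assume $m\geq1$.

Let $z_0$ be the first vertex of $P$, and let $z_j$ be the vertex $p_e$ of the last leg of $N_j$. Let $\mu_j$ be the length of the subpath of $P$ from $z_{j-1}$ to $z_j$. This subpath contains $p_e$ for every $e\in N_j$, and $\sum_j\mu_j\leq2$.

For $1\leq j<m$, form a hub $H_j$ at the vertex $z_j$ with $A_{H_j}=N_j$ and $B_{H_j}=N_{j+1}$. Conditions (D1) and (D2) hold. For $e\in N_j$, one can reach $z_j$ from $u_e$ by going to $p_e$ and continuing forward along $P$. For $e\in N_{j+1}$, one can reach $v_e$ from $z_j$ by going forward along $P$ to $p_e$ and continuing along $P_e$. Therefore
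\[
a_{H_j}(e)\geq\alpha_e-\mu_j\quad(e\in N_j),\qquad
b_{H_j}(e)\geq\beta_e-\mu_{j+1}\quad(e\in N_{j+1}).
\]

Now compare $\sum_j\val(H_j)$ with $\sum_{e\in N}x_e(\alpha_e+\beta_e)$. The terms $\mu_j$ lose at most $2(w+1)\sum_j\mu_j\leq4(w+1)$. The missing terms are $x_e\alpha_e$ for $e\in N_m$, $x_e\beta_e$ for $e\in N_1$, and $x_e\Delta_e$ for $e$ in the remainder. They sum to at most $3(w+1)$. The total loss is at most $7(w+1)\leq14w$.
\end{proof}

\subsection{Choosing the threshold}

If we used one threshold to separate the two kinds of legs, the groups would be larger than the weight of a hub. We need the reverse, so we look for a wide range of thresholds in which little weight falls.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $t=1/\delta$ and $K_0=1$. For $i=0,\dots,t-1$, define the integers
\[
s_i=(ch^2K_i/\delta)^3,\qquad w_i=5s_i/\delta^2,\qquad K_{i+1}=14Qw_i/\delta .
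\]
These sequences are increasing. Let $s^*=s_{t-1}$, so that $s^*\leq(hQt)^{O(3^t)}$.

We remove legs from $L$ in phases numbered $t,t-1,\dots,0$, in that order. In phase $i$, as long as some remaining leg $g$ meets remaining legs of total weight at least $K_i$, we remove all remaining legs that meet $g$. These legs form a \emph{bundle} with \emph{spine} $P_g$. The leg $g$ is among them, so there are at most $|L|$ steps.

Since $x(L)\leq n$, some phase $i\in\{0,\dots,t-1\}$ removes weight at most $\delta n$. Fix this $i$, and let $s=s_i$ and $w=w_i$. There are three kinds of legs.

\emph{Legs removed in phase $i$.} We discard them. Savings are at most $1$, so we lose at most $\delta n$.

\emph{Legs that remain at the end of phase $i$.} These form a $K_i$-light set. Lemma~\ref{lem:light} gives the groups. We let $L_0$ consist of those legs of this set that have both ends in one group, and discard the others. We lose at most $\delta n$.

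\emph{Legs removed before phase $i$.} These are partitioned into bundles of weight at least $K_{i+1}$, so there are at most $n/K_{i+1}$ bundles. Each spine has length at most $2$. We split each bundle by load into at most $Q$ sets, and apply Lemma~\ref{lem:bundle} to each set. We lose at most $14w\cdot Q\cdot n/K_{i+1}=\delta n$.

Different applications of Lemma~\ref{lem:bundle} use disjoint sets of legs, all disjoint from $L_0$. So the result is an $(s,w)$-decomposition, and its value is at least $\Delta(x)-3\delta n$.
\end{proof}

\section{EPTAS for Asymmetric Vehicle Routing}\label{sec:eptas}

We first obtain an additive guarantee for normalized instances. In Section~\ref{sec:bands} we convert it into the multiplicative guarantee of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:additive}
Let $1/\delta$ be a positive integer. There is an efficient algorithm that, given a normalized $K_h$-minor-free instance with $n$ clients, finds a solution of cost at most $\OPT+5\delta n$.
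\end{theorem}

For $C\subseteq S$, let $L(C)$ be the set of legs with at least one end in $C$. A \emph{pattern} for $C$ is a subset of $L(C)$ that is consistent at every client of $C$. Nothing is required at clients outside $C$. If $F$ is consistent, then $F\cap L(C)$ is a pattern for $C$.

\begin{lemma}\label{lem:local}
Given a rational vector $x$ and a set $C$ of at most $s$ clients, one can find one of the following in time $(2sQ)^{2s}$ times a polynomial:
\begin{enumerate}[label=(\alph*),nosep]
\item a distribution on at most $|L|+1$ patterns for $C$ that contains each $e\in L(C)$ with probability $x_e$; or
\item an inequality, of polynomial encoding length, that is violated by $x$ and satisfied by the incidence vector of every consistent set.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gls}(b), applied to the convex hull of the patterns, it suffices to find a pattern that maximizes a given linear function.

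For each client of $C$, guess its entering leg and its leaving leg as follows. Guess that there is no such leg, or guess the leg exactly if its other end is in $C$, or guess only its load if its other end is outside $C$. There are at most $(1+sQ)^{2s}\leq(2sQ)^{2s}$ guesses. Reject a guess if it names a leg at one end but not at the other, if it violates the condition on loads at a client of $C$, or if it prescribes a load for which there is no leg.

A leg with an end outside $C$ is constrained only at its end in $C$. So for each surviving guess, the best leg with each prescribed end and load can be chosen independently. Return the best pattern found.
\end{proof}

\subsection{Randomized rounding}\label{sec:rounding}

Suppose that we have an admissible $x$, a decomposition from Theorem~\ref{thm:decomp}, and a distribution as in Lemma~\ref{lem:local}(a) for every group. Independently for each group $C$, sample a pattern $F_C$. Write $C(v)$ for the group of $v$, and define
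\begin{gather*}
L_0'=\{e\in L_0:e\in F_{C(u_e)}\},\\
A_H'=\{e\in A_H:e\in F_{C(u_e)}\},\qquad B_H'=\{e\in B_H:e\in F_{C(v_e)}\}.
\end{gather*}
At each hub $H$, pair legs of $A_H'$ with legs of $B_H'$ arbitrarily until one of the two sets is exhausted. For each pair $(e,e')$, create the triple $(u_e,v_{e'},\ell_H)$. Let $F$ consist of $L_0'$ and all the created triples. To analyze $F$, let
\[
Y=\sum_{e\in L_0'}\Delta_e+\sum_{H\in\mathcal H}\Bigl(\sum_{e\in A_H'}a_H(e)+\sum_{e\in B_H'}b_H(e)\Bigr),
\qquad Z_H=|A_H'|-|B_H'| .
\]

\begin{lemma}\label{lem:consistent}
For every outcome, $F$ is a consistent set of legs and $\Delta(F)\geq Y-\sum_H|Z_H|$.
\end{lemma}
\begin{proof}
Consider the triple created from a pair $(e,e')$ at $H$. Both legs have load $\ell_H$, so $q(u_e)\leq\ell_H\leq Q-q(v_{e'})$. If $u_e=v_{e'}$, then the pattern of that client's group would enter and leave it with the same load, which is impossible because demands are positive. So the triple is a leg.

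Fix a client $v$. Each member of $F$ with tail $v$ arises from a leg of $F_{C(v)}$ with tail $v$ and the same load. By (D1), no leg of $F_{C(v)}$ is used twice in this way. The same holds for heads; for local legs this uses $C(u_e)=C(v_e)$. Since $F_{C(v)}$ is consistent at $v$, so is $F$, and no leg is created twice.

Finally, $d(u_e,v_{e'})\leq d(u_e,z_H)+d(z_H,v_{e'})$, so the leg created from $(e,e')$ saves at least $a_H(e)+b_H(e')$. Exactly $|Z_H|$ legs are left unpaired at $H$, and each contributes at most $1$ to $Y$.
\end{proof}

\begin{lemma}\label{lem:moments}
$E[Y]=\val$, and $E[Z_H^2]\leq\delta^2w^2$ for every hub $H$.
\end{lemma}
\begin{proof}
The first claim holds because every pattern contains each of its possible legs $e$ with probability $x_e$.

For the second, let $X_C$ count the legs of $A_H'$ with tail in $C$, and let $X_C'$ count the legs of $B_H'$ with head in $C$. Both counts are determined by $F_C$ and lie between $0$ and $s$. Thus $Z_H=\sum_C(X_C-X_C')$ is a sum of independent terms, and $(X_C-X_C')^2\leq s(X_C+X_C')$. By (D2),
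\[
\mathrm{Var}[Z_H]\leq s\bigl(x(A_H)+x(B_H)\bigr)\leq2s(w+1),
\qquad|E[Z_H]|=|x(A_H)-x(B_H)|\leq1 .
\]
Hence $E[Z_H^2]\leq2s(w+1)+1\leq5sw\leq\delta^2w^2$, using $w\geq5s/\delta^2$.
\end{proof}

\subsection{Derandomization}\label{sec:derand}

\begin{lemma}\label{lem:round}
In the setting of Section~\ref{sec:rounding}, a consistent set $F$ with $\Delta(F)\geq\Delta(x)-4\delta n$ can be found by an efficient algorithm.
\end{lemma}
\begin{proof}
Define
\[
\Phi=Y-\sum_{H\in\mathcal H}\Bigl(\frac{Z_H^2}{2\delta w}+\frac{\delta w}2\Bigr).
\]
The term subtracted for $H$ is at least $|Z_H|$, so Lemma~\ref{lem:consistent} gives $\Delta(F)\geq\Phi$ for every outcome. The sets $A_H$ are disjoint and have weight at least $w$, so $|\mathcal H|\leq n/w$. By Lemma~\ref{lem:moments} and Theorem~\ref{thm:decomp},
\[
E[\Phi]\geq\val-|\mathcal H|\,\delta w\geq\val-\delta n\geq\Delta(x)-4\delta n .
\]
After the squares are expanded, $\Phi$ is a sum of polynomially many terms, each depending on at most two of the patterns. Each pattern has polynomially many possible values. We can therefore compute conditional expectations of $\Phi$ exactly, and fix the patterns one at a time without decreasing the conditional expectation.
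\end{proof}

\subsection{Finding the fractional solution}\label{sec:ellipsoid}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
If no leg has positive saving, the empty set of legs is optimal, so assume otherwise. For each $\tau\in\{0,\delta n,2\delta n,\dots,n\}$, let $\mathcal P_\tau$ be the set of points $x$ in the convex hull of the consistent sets that satisfy $\Delta(x)\geq\tau$. This is a $0/1$ polytope cut by one more inequality, so it has a description by inequalities of polynomial encoding length.

Run the algorithm of Lemma~\ref{lem:gls}(a) for $\mathcal P_\tau$, and answer each query $x$ as follows.
\begin{enumerate}
\item If $x$ is not admissible or $\Delta(x)<\tau$, return the violated inequality.
\item Otherwise, compute a decomposition by Theorem~\ref{thm:decomp} and apply Lemma~\ref{lem:local} to each group. If outcome (b) occurs for some group, return that inequality.
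\item Otherwise, use Lemma~\ref{lem:round} to obtain a consistent set $F$ with $\Delta(F)\geq\tau-4\delta n$, and abort the run.
\end{enumerate}

Every inequality returned is valid for $\mathcal P_\tau$, and trivially also for the empty polytope. Until it is aborted, the run is therefore a correct run for both polytopes. So it makes polynomially many queries, each of polynomial length. If it is never aborted, it must declare its polytope empty, and then $\mathcal P_\tau$ is empty.

Let $F^*$ be as in Lemma~\ref{lem:legs}. Since $0\leq\Delta(F^*)\leq n$, one of the values of $\tau$ satisfies $\Delta(F^*)-\delta n\leq\tau\leq\Delta(F^*)$. For this value $\mathcal P_\tau$ is nonempty, so the run yields a set $F$ with $\Delta(F)\geq\Delta(F^*)-5\delta n$. We take the best set found over all $\tau$ and apply Lemma~\ref{lem:legs}. Each query is answered in time $(2s^*Q)^{O(s^*)}$ times a fixed polynomial, so the algorithm is efficient.
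\end{proof}

\subsection{From additive to multiplicative error}\label{sec:bands}

Now consider an arbitrary instance. A client with $\rho(v)=0$ can be served by its own tour at no cost, and deleting it from $S$ does not increase $\OPT$. So we assume $\rho(v)>0$ for all clients.

We adapt the bands of~\cite{BKS19}. Let $k=\lceil4Q/\ep\rceil$, and let the \emph{level} of a client $v$ be $\lambda(v)=\lfloor\log_2\rho(v)\rfloor$. For an offset $\theta\in\{0,\dots,k-1\}$ and an integer $j$, define the band
\[
S_j=\{v\in S:\lfloor(\lambda(v)+\theta)/k\rfloor=j\}.
\]
Round-trip distances within a band differ by a factor of less than $2^k$. Let $\OPT_j$ be the optimal cost of serving only the clients of $S_j$, in the whole graph $G$.

\begin{lemma}\label{lem:bands}
For some offset $\theta$, $\sum_j\OPT_j\leq(1+\ep/2)\OPT$.
\end{lemma}
\begin{proof}
Choose $\theta$ uniformly at random. Take $F^*$ from Lemma~\ref{lem:legs}, and delete the legs whose ends lie in different bands. What is left is a consistent set for each band. So $\sum_j\OPT_j$ is at most $\OPT$ plus the total saving of the deleted legs.

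Consider a leg $e\in F^*$ whose ends have levels differing by $g$. If $g=0$, it is never deleted. If $g\geq1$, it is deleted with probability at most $g/k$, and by~\eqref{eq:saving},
\[
\Delta_e\leq\min\{\rho(u_e),\rho(v_e)\}\leq2^{1-g}\max\{\rho(u_e),\rho(v_e)\}.
\]
Since $g2^{1-g}\leq1$ for every integer $g\geq1$, the expected loss on $e$ is at most $(\rho(u_e)+\rho(v_e))/k$. Each client is an end of at most two legs of $F^*$. By~\eqref{eq:radial}, the total expected loss is at most $2\rho(S)/k\leq(2Q/k)\OPT\leq(\ep/2)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/\delta=\lceil10Q2^k/\ep\rceil$. For each offset and each nonempty band $S_j$, divide all lengths by $D_j=\max_{v\in S_j}\rho(v)$ and apply Theorem~\ref{thm:additive} to the clients of $S_j$. In the original lengths, this gives a solution for $S_j$ of cost at most
\[
\OPT_j+5\delta D_j|S_j|\leq\OPT_j+5\delta2^k\rho(S_j).
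\]
Take the union of these solutions over the bands, and return the cheapest union over the $k$ offsets. By Lemma~\ref{lem:bands} and~\eqref{eq:radial}, its cost is at most
\[
(1+\ep/2)\OPT+5\delta2^kQ\cdot\OPT\leq(1+\ep)\OPT .
\]
We call Theorem~\ref{thm:additive} at most $kn$ times, and $\delta$ depends only on $\ep$ and $Q$. This gives the stated running time.
\end{proof}

\subsection{Applications}\label{sec:apps}

In the \emph{free-endpoint} version of the problem there is no depot. Each vertex has a start cost and a finish cost in $[0,\infty]$. A route is any directed walk, and it pays its length, the start cost of its first vertex, and the finish cost of its last vertex. This covers open routes, a fixed charge per route, and any number of depots when a vehicle may finish at any of them. In \emph{directed capacitated arc routing}, the demands lie on arcs, and a tour must traverse each arc that it serves.

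\begin{corollary}\label{cor:variants}
For fixed $Q$ and $h$, the free-endpoint version and directed capacitated arc routing have deterministic EPTASs in $K_h$-minor-free digraphs.
\end{corollary}
\begin{proof}
For the first, add a depot $r$, with an arc $(r,v)$ for each finite start cost and an arc $(v,r)$ for each finite finish cost, of the corresponding lengths. The new digraph is $K_{h+1}$-minor-free. Each route gives a tour of the same cost, and each tour splits at $r$ into routes of the same total cost.

For the second, subdivide each arc that has a demand, and put the demand on the new vertex. A tour passes through this vertex exactly when it traverses the arc. Subdividing arcs creates no $K_h$ minor, because $h\geq4$.
\end{proof}

{\sc Mutual Exclusion Scheduling}~\cite{BC96} asks for a partition of a graph into the fewest independent sets of size at most $m$. Jansen~\cite{Jansen03} proved it NP-hard in permutation graphs for every fixed $m\geq6$.

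\begin{corollary}\label{cor:mes}
For fixed $m$, {\sc Mutual Exclusion Scheduling} has a deterministic EPTAS in permutation graphs.
\end{corollary}
\begin{proof}
A permutation $\pi$ of $\{1,\dots,n\}$ that represents the graph can be found in polynomial time, and the independent sets are its increasing subsequences. Take the $n\times n$ grid with arcs of length $0$ directed toward larger coordinates. Put a client of demand $1$ at each point $(i,\pi(i))$, let $Q=m$, and give every vertex start cost $1$ and finish cost $0$. A set of clients lies on one route exactly when it is an increasing subsequence, and every route costs $1$. Apply Corollary~\ref{cor:variants}.
\end{proof}

\section{Lower Bound for Embeddings}\label{sec:lower}

We now explain why the decomposition could not be replaced by a low-treewidth embedding.

\lowerthm*

\begin{proof}
Let $G$ be the $N\times N$ grid with arcs of length $0$ directed toward larger coordinates, together with an arc of length $1$ from $(N,N)$ to $(1,1)$, drawn in the outer face. Write $u\preceq v$ if $u$ is at most $v$ in both coordinates. Then $d_G(u,v)=0$ if $u\preceq v$, and $d_G(u,v)=1$ otherwise.

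Call a pair $u\preceq v$ in a common row or column \emph{good} if $d_{G'}(\phi(u),\phi(v))<\frac12$. By Markov's inequality, each such pair is good with probability at least $\frac78$. For each good pair, fix a shortest $\phi(u)$-to-$\phi(v)$ path in $G'$.

Suppose that the paths of good pairs $u\preceq v$ and $u'\preceq v'$ share a vertex. Switching paths there shows that $d_{G'}(\phi(u),\phi(v'))<1$ and $d_{G'}(\phi(u'),\phi(v))<1$. Distances do not contract, so $u\preceq v'$ and $u'\preceq v$. If each of the two pairs lies in a row, the rows must therefore coincide, and likewise for columns. Thus each vertex of $G'$ lies on the paths of at most one row and at most one column.

Pick independent uniform grid vertices $u$ and $v$, and let $z$ be the vertex in the row of $u$ and the column of $v$. The pairs $\{u,z\}$ and $\{z,v\}$ are both good with probability at least $\frac34$. So, with positive probability over $(G',\phi)$, this happens for at least $\frac34$ of the choices of $(u,v)$. Fix such an outcome, and let $\omega$ be the treewidth of the underlying graph of $G'$.

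By the separator property of tree decompositions~\cite{RS86}, there is a set $X$ of at most $\omega+1$ vertices such that each component of the underlying graph of $G'-X$ contains the images of at most half of the grid vertices. So $\phi(u)$ and $\phi(v)$ lie in a common component with probability at most $\frac12$. On the other hand, they do lie in a common component if both pairs are good and $X$ avoids the paths of the row of $u$ and of the column of $v$. This has probability at least $\frac34-2|X|/N$. Hence $\omega+1\geq|X|\geq N/8$.
\end{proof}

With the depot at $(1,1)$, all round-trip distances in this example are at most $1$. So the theorem also rules out an expected error of $\frac1{32}(\rho(u)+\rho(v))$, the directed analogue of the guarantee in~\cite{BKS19}.

\section{Conclusion}\label{sec:conclusion}

We have shown that vehicle routing with bounded capacity has an EPTAS in minor-free graphs whether or not distances are symmetric. The dependence on the parameters is poor: for fixed $h$, our bound on $f$ is a tower of four exponentials in $O(Q/\ep)$, whereas the undirected planar schemes are doubly exponential in $1/\ep$. It would be interesting to close this gap. Our method does not handle capacity that is part of the input, a case that contains asymmetric TSP in planar digraphs. Nor does it handle many depots when each vehicle must return to its own, because a hub exchanges the remainders of different tours.

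\begin{thebibliography}{99}
\small

\bibitem{AKTT97} T.~Asano, N.~Katoh, H.~Tamaki, and T.~Tokuyama. Covering points in the plane by $k$-tours: towards a polynomial time approximation scheme for general $k$. In \emph{STOC}, 1997.

\bibitem{BC96} B.~S. Baker and E.~G. Coffman. Mutual exclusion scheduling. \emph{Theoretical Computer Science}, 162, 1996.

\bibitem{BRU17} N.~Bansal, D.~Reichman, and S.~W. Umboh. LP-based robust algorithms for noisy minor-free and bounded treewidth graphs. In \emph{SODA}, 2017.

\bibitem{BKS17} A.~Becker, P.~N. Klein, and D.~Saulpic. A quasi-polynomial-time approximation scheme for vehicle routing on planar and bounded-genus graphs. In \emph{ESA}, 2017.

\bibitem{BKS19} A.~Becker, P.~N. Klein, and A.~Schild. A PTAS for bounded-capacity vehicle routing in planar graphs. In \emph{WADS}, 2019. arXiv:1901.07032.

\bibitem{BLR10} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{Journal of the ACM}, 57(3), 2010.

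\bibitem{BC26} \'E.~Bonnet and Y.~Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025, 2026.

\bibitem{CFLP00} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem{Chvatal79} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Mathematics of Operations Research}, 4(3), 1979.

\bibitem{CW64} G.~Clarke and J.~W. Wright. Scheduling of vehicles from a central depot to a number of delivery points. \emph{Operations Research}, 12(4), 1964.

\bibitem{CFKL20} V.~Cohen-Addad, A.~Filtser, P.~N. Klein, and H.~Le. On light spanners, low-treewidth embeddings and efficient traversing in minor-free graphs. In \emph{FOCS}, 2020.

\bibitem{CLPP23} V.~Cohen-Addad, H.~Le, M.~Pilipczuk, and M.~Pilipczuk. Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with expected multiplicative distortion arbitrarily close to 1. In \emph{FOCS}, 2023.

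\bibitem{FVL81} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\ep$ in linear time. \emph{Combinatorica}, 1(4), 1981.

\bibitem{FL22} A.~Filtser and H.~Le. Low treewidth embeddings of planar and minor-free metrics. In \emph{FOCS}, 2022.

\bibitem{FKS19} E.~Fox-Epstein, P.~N. Klein, and A.~Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. In \emph{SODA}, 2019.

\bibitem{FGMRS26} Z.~Friggstad, F.~Grandoni, R.~Mousavi, K.~Ren, and M.~R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018, 2026.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HR85} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Mathematics of Operations Research}, 10(4), 1985.

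\bibitem{HY26} M.~Hajiaghayi and C.~Yun. A common improved bound for asymmetric TSP and path TSP. arXiv:2611.18498, 2026.

\bibitem{Jansen03} K.~Jansen. The mutual exclusion scheduling problem for permutation and comparability graphs. \emph{Information and Computation}, 180(2), 2003.

\bibitem{KL24} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. In \emph{SODA}, 2024.

\bibitem{Le26} H.~Le. Planar graphs embed into graphs with treewidth $O(\log n/\ep)$. arXiv:2611.31072, 2026.

\bibitem{Lee17} J.~R. Lee. Separators in region intersection graphs. In \emph{ITCS}, 2017.

\bibitem{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM}, 46(6), 1999.

\bibitem{MZ22} C.~Mathieu and H.~Zhou. A PTAS for capacitated vehicle routing on trees. In \emph{ICALP}, 2022.

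\bibitem{Matousek14} J.~Matou\v{s}ek. Near-optimal separators in string graphs. \emph{Combinatorics, Probability and Computing}, 23(1), 2014.

\bibitem{MSS18} F.~M\'emoli, A.~Sidiropoulos, and V.~Sridhar. Quasimetric embeddings and their applications. \emph{Algorithmica}, 80, 2018.

\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{Journal of Algorithms}, 7(3), 1986.

\bibitem{STV20} O.~Svensson, J.~Tarnawski, and L.~A. V\'egh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{Journal of the ACM}, 67(6), 2020.

\end{thebibliography}

\end{document}
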